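\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\newenvironment{proof}[1][Proof]{\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\begin{document}

\title{Special Values of Pencils on Normal Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f(x,y)=0$ and $g(x,y)=0$ be germs of complex plane curves without a common branch.
We show that the number of nonzero special values of the pencil $f-tg=0$ is at most the number of
branches of $fg=0$ other than the coordinate axes. Gwo\'zdziewicz obtained a bound of this kind
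when $g$ is a power of a coordinate. We then extend the bound to all pencils on all normal surface
singularities, where a constant has to be added. We compute this constant from the resolution graph
and prove that it is the best possible for every graph.
\end{abstract}

\section{Main result}
Let $f,g\in\bC\{x,y\}$ be coprime series vanishing at the origin. Almost all members of the pencil
$f-tg=0$ share one embedded topological type, in which we include the multiplicities of the branches.
A parameter whose member has another type is a \textit{special value}.
Whenever we count branches, we ignore their multiplicities.

Gwo\'zdziewicz \cite[Theorem~1.1]{Gw} studied Ephraim's pencils $f-t\,l^M=0$, where $l=0$ is smooth.
He bounded the number of their nonzero special values by the number of branches of $f=0$.
Our first result makes no assumption on~$g$.

\begin{Theorem}\label{Th:plane}
Let $f,g\in\bC\{x,y\}$ be coprime and vanish at the origin. Assume that the curve $fg=0$ has $d$
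branches different from $x=0$ and $y=0$. Then the pencil $f-tg=0$, $t\in\bC$, has at most $d$
nonzero special values.
\end{Theorem}

The coordinates may be chosen freely. Taking $y=l$ we recover the theorem of \cite{Gw}, and we
lower its bound by one if $f=0$ has a smooth branch transverse to $l=0$.

\begin{Example}\label{Ex:plane}
Fix $a,b\geq1$ and a cycle $\sigma$ of length $D\geq\max(a,b)$ in the symmetric group on $D$ letters.
Write $\sigma$ as the product of a permutation with $a$ cycles and $a-1$ transpositions.
Write $\sigma^{-1}$ as the product of a permutation with $b$ cycles and $b-1$ transpositions.
By Riemann's existence theorem these permutations define a connected cover of $\bP^1$, and its genus is zero.
So there is a rational function $R$ of degree $D$ with $a$ distinct zeros, $b$ distinct poles and
$a+b-2$ critical values in $\bC^*$. After a M\"obius substitution, $R(0)$ and $R(\infty)$ are distinct
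regular values in $\bC^*$.

Put $f/g=R(x^2/y^3)$. The curves $f=0$ and $g=0$ consist of $a$ and $b$ cusps, and a generic member
consists of $D$ cusps. The member at a critical value in $\bC^*$ has a double cusp, and the members
at $R(0)$ and $R(\infty)$ contain an axis. This gives $a+b$ nonzero special values.
If we place a zero or a pole of $R$ at $0$ or at $\infty$, then one cusp of $fg=0$ becomes
an axis and one special value is lost.
\end{Example}

Hence Theorem~\ref{Th:plane} is sharp for all numbers of branches of $f=0$ and $g=0$,
whether $fg=0$ contains none, one or both of the axes. It is the simplest case of
Theorems~\ref{Th:bound} and~\ref{Th:sharp} below, which give the optimal bound for every resolution graph.

\section{Pencils on singular surfaces}
Let $(X,o)$ be a germ of a normal complex surface and let $B\subset X$ be a reduced curve germ,
possibly empty. A resolution $Y\to X$ is a \textit{good resolution} of $(X,B)$ if the inverse image
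of $B\cup\{o\}$ has smooth components and normal crossings. Every good resolution arises from the
minimal one by blowing up points. If $X$ is smooth and $B$ has normal crossings, the minimal one is the identity.

The graph $\Gamma$ of $Y$ has a \textit{vertex} $v$ for each exceptional curve $E_v$, weighted by the genus
$g_v$ and by $E_v^2$. It has an \textit{arrow} for each branch of $B$ and an edge for each intersection point.
Let $\delta_v$ be the number of edges at $v$, including those leading to arrows.
A vertex is a \textit{node} if $g_v>0$ or $\delta_v\geq3$.

A \textit{pencil} on $X$ is given by a meromorphic germ $\varphi$ such that neither $\varphi$ nor
$1/\varphi$ is holomorphic. Its member $C_t$ is the divisor of zeros of $\varphi-t$, and $C_\infty$ is the
divisor of poles. If $\varphi=f/g$ and the curves $f=0$, $g=0$ have no common branch, then $C_t$ is the curve $f-tg=0$.
Two members are \textit{equisingular} if their minimal good resolutions have isomorphic graphs, with the arrows
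weighted by multiplicities. For the relation with the embedded topological type, which is classical in the plane,
see \cite[Section~3.1]{DM}. A value $t\in\bP^1$ is \textit{special} if $C_t$ is not equisingular to the generic member.

Let $S$ be a nonempty set of vertices. The connected components of the topological space $\Gamma\setminus S$ are the
\textit{zones} of $S$. For a zone $U$ let $E_U$ be the union of its exceptional curves. If $U$ has no vertices, then it has
a single edge, and $E_U$ is the corresponding point. A \textit{foot} of $U$ is a pair $(v,q)$ with $v\in S$ and
$q\in E_v\cap E_U$. If $U$ has vertices, its \textit{fundamental cycle} $Z_U$ is the smallest nonzero effective divisor
supported on $E_U$ with $Z_U\cdot E_i\leq0$ for all vertices $i$ of $U$ (see \cite{Ar}).

\begin{Definition}
A zone $U$ is a {\rm tail} if it has no arrows, it has exactly one foot $(v,q)$, $Z_U\cdot E_v=1$, and $E_U$ cannot be blown down
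to a smooth point. A zone is {\rm idle} if it has no arrows and is not a tail. Let $e(S)$ be the number of idle zones, and put
$$ w(S)=\sum_{v\in S}(2g_v-2+\delta_v)-e(S),\qquad w(\emptyset)=0 . $$
We define $\kappa(X,B)$ as the maximum of $w(S)$ over all sets $S$ of nodes of the minimal good resolution of $(X,B)$.
\end{Definition}

Thus $\kappa(X,B)$ is a nonnegative integer determined by the minimal graph.

\begin{Theorem}\label{Th:bound}
Take any pencil on $X$ and assume that $C_0\cup C_\infty$ has $d$ branches not contained in $B$.
Then the pencil has at most
$$ d+\kappa(X,B) $$
special values different from $0$ and $\infty$.

More generally, let $T\subset\bP^1$ be finite. Let $N_T$ be the number of special values outside $T$, let $d_T$ be the
number of branches of $\bigcup_{t\in T}C_t$ not contained in $B$, and let $r$ be the number of branches of a generic member. Then
\begin{equation}\label{Eq:main}
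N_T+(|T|-2)\,r\leq d_T+\kappa(X,B).
\end{equation}
\end{Theorem}

For $X=\bC^2$ and $B=\{xy=0\}$ there are no nodes, so $\kappa=0$ and we get Theorem~\ref{Th:plane}.
For $T=\emptyset$ we see that a pencil has at most $2r+\kappa(X,\emptyset)$ special values in all.

\begin{Theorem}\label{Th:sharp}
For every pair $(X,B)$ there is a pair $(X',B')$ with the same minimal graph and with the following property.
For every sufficiently large $d$, some pencil on $X'$ has exactly $d+\kappa(X,B)$ special values different from $0$ and $\infty$,
while $C_0\cup C_\infty$ consists of $B'$ and $d$ further branches.

If $X$ is smooth or has a rational singularity, one can take $(X',B')=(X,B)$. If the graph is a tree,
the pencils can be taken of the form $f-tg=0$, where $f=0$ and $g=0$ have no common branch.
\end{Theorem}

For trees the constant has a simpler form. Suppose that the minimal graph is a tree with at least one node.
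A \textit{bamboo} is the chain leading from a vertex with $g_v=0$, $\delta_v=1$ to the nearest node, this node excluded.
A \textit{cut} is a set of nodes which contains all nodes of positive genus, contains all nodes carrying a bamboo,
and meets every path between two arrows.

\begin{Proposition}\label{Pr:tree}
Assume that the minimal graph is a tree with at least one node, with $\ell$ bamboos and $b$ arrows.
Let $\tau$ be the least size of a cut. Then
$$ \kappa(X,B)=2\sum_v g_v+\ell+b-1-\tau , $$
and $w(S)=\kappa(X,B)$ for every cut $S$ of size $\tau$.
\end{Proposition}

\begin{Example}
Let $B=\emptyset$. Then $\kappa=0$ for cyclic quotient, cusp and simple elliptic singularities, and $\kappa=1$ for
$D_n$, $E_6$, $E_7$, $E_8$. If the graph is a tree with a single node, of genus $g$, then $\kappa=2g+\ell-2$.
\end{Example}

In general one cannot take $X'=X$ in Theorem~\ref{Th:sharp}; see Example~\ref{Ex:analytic}.
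We leave the following point open.

\medskip
\textbf{Question.}
What is the best constant for a graph with cycles, if one admits only pencils $f-tg=0$ in which $f=0$ and $g=0$ have no common branch?

\section{Proofs}
We first prove Theorem~\ref{Th:bound} by applying the Riemann--Hurwitz formula on a resolution of the pencil.
Then we construct pencils for which every estimate in that proof is an equality.

\subsection{Notation}
We write $\kappa=\kappa(X,B)$. A point of an exceptional curve is \textit{free} if it lies on no other exceptional curve and not on the strict
transform of $B$. A \textit{curvette} is a smooth curve germ crossing an exceptional curve transversally at a free point.
Let $\nu(U)\geq1$ be the number of feet of a zone $U$. Clearly
\begin{equation}\label{Eq:feet}
\sum_U\nu(U)=\sum_{v\in S}\delta_v .
\end{equation}
We use the following standard facts. Smooth points count as rational singularities.
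\begin{description}
\item[(F1)] A connected compact curve on a smooth surface can be contracted to a normal point if and only if its intersection
matrix is negative definite \cite{Gr}. All entries of the inverse matrix are then negative.
\item[(F2)] The graph of a rational singularity is a tree, and every connected union of exceptional curves of its resolution contracts to a rational
singularity. So does every negative definite chain of rational curves. Near a curve which contracts to a rational singularity,
a divisor having zero intersection with every component of the curve is principal \cite{Ar,Li}.
\item[(F3)] Let $\bar X\to X$ be a proper modification whose reduced fibre over $o$ is a curve $C$. Let $A$ and $L$ be line bundles on $\bar X$, with $A$
of positive degree on every component of $C$. Then $A$ is relatively ample near $C$. Hence, for large $n$, the sections of $L\otimes A^n$ on $C$ extend
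to a neighbourhood of $C$, and they take arbitrary values on every subscheme of $C$ of length at most four
(see \cite[Chapter~IV]{BS}, \cite[\S1]{Na}).
\end{description}

\subsection{The number $w(S)$}
The resolution of a pencil may be arbitrarily large. The next two lemmas reduce it to the minimal graph.

\begin{Lemma}\label{L:blow}
Let $S$ be a nonempty set of vertices of a good resolution. Blowing up a point $q$ of the exceptional divisor does not change $w(S)$.
\end{Lemma}

\begin{proof}
If $q$ is a free point of $E_v$ with $v\in S$, then $\delta_v$ grows by one. The new curve forms a new zone, which is idle because it
can be blown down. The two changes cancel.

Otherwise $q\in E_U$ for some zone $U$. The numbers $\delta_v$ for $v\in S$ do not change, and $U$ is replaced by a zone with the same
arrows and the same number of feet. If $U$ has one foot $(v,q')$ and no arrows, then it has vertices. The new zone contracts to the same singularity,
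and its fundamental cycle is the total transform of $Z_U$, so the intersection with $E_v$ is unchanged. Thus the new zone is idle exactly when $U$ is.
\end{proof}

\begin{Lemma}\label{L:kappa}
For every set $S$ of vertices of every good resolution of $(X,B)$ we have $w(S)\leq\kappa$.
\end{Lemma}

\begin{proof}
We first show that $w(S)\leq w(S')$ if $v\in S$ is not a node and $S'=S\setminus\{v\}$.
If $S'$ is empty, then $w(S)\leq\delta_v-2\leq0$. Otherwise $\delta_v$ is $1$ or $2$. On passing to $S'$, the zones adjacent to $v$ merge with $v$ into one
zone $U$, and the other zones do not change. So $e(S')\leq e(S)+1$, which suffices if $\delta_v=1$.

For $\delta_v=2$ we need $e(S')\leq e(S)$. This is clear unless $U$ is idle. In that case the zones of $S$ adjacent to $v$ have no arrows.
As $\Gamma$ is connected, one of them also has a foot on $S'$. It has at least two feet and is therefore idle, so again $e(S')\leq e(S)$.

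We may thus assume that $S$ is nonempty and consists of nodes. If the resolution is minimal, we are done.
If not, the curve created by the last blow-up is not a node, so it is not in $S$. We blow it down, apply Lemma~\ref{L:blow}, and conclude by induction
on the number of vertices.
\end{proof}

\subsection{Special values of a pencil}
Fix a pencil. Among the good resolutions of $(X,B)$ on which $\varphi$ becomes a holomorphic map to $\bP^1$, let $Y$ have the fewest vertices.
Let $S$ be the set of \textit{dicritical} vertices, that is, those for which $\varphi_v=\varphi|_{E_v}$ is not constant.
It is nonempty, since otherwise $\varphi$ or $1/\varphi$ would be bounded, hence holomorphic. Let $r_v$ be the degree of $\varphi_v$.
For every zone $U$ the map $\varphi$ has a constant value $\varphi(U)$ on $E_U$. A foot $(v,q)$ is \textit{critical} if $q$ is a critical point of $\varphi_v$.

\begin{Lemma}\label{L:special}
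\begin{description}
\item[(i)] Every special value is a critical value of some $\varphi_v$, $v\in S$, or the value of some zone. Moreover $r=\sum_{v\in S}r_v$.
\item[(ii)] If $\varphi(U)=t$, then the strict transform of $C_t$ meets $E_U$.
\item[(iii)] If an idle zone has only one foot, then this foot is critical.
\end{description}
\end{Lemma}

Parts (i) and (ii) are known for pencils $f-tg=0$; see \cite{LW} and \cite{DM}. We include the short argument.

\medskip
\begin{proof}
(i) If $t$ is none of the finitely many values listed, then the fibre $\varphi^{-1}(t)$ is reduced and consists of $r_v$ disjoint curvettes on each $E_v$, $v\in S$.
All such members have the same graph on $Y$, hence the same minimal graph.

(ii) Let $h=\varphi-t$, or $h=1/\varphi$ if $t=\infty$. It is holomorphic near $E_U$, it vanishes on $E_U$, and it vanishes identically on no dicritical curve.
This settles the case where $E_U$ is a point. Otherwise let $D\neq0$ be the part of the divisor of $h$ supported on $E_U$.
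If $h$ had no other zeros near $E_U$, then $D^2=0$, contrary to (F1).

(iii) Suppose that $U$ has no arrows and that its only foot $(v,q)$ is not critical. Then $U$ has vertices, and $h|_{E_v}$ has a simple zero at $q$.
Since $D\cdot E_i\leq0$ for all vertices $i$ of $U$, we have $D\geq Z_U$. Hence
$$ 1\geq D\cdot E_v\geq Z_U\cdot E_v\geq1 . $$
Suppose that $E_U$ can be blown down to a smooth point. Then $h$ descends and restricts to a local parameter on the image of $E_v$, so this image is smooth.
We get a good resolution with fewer vertices on which $\varphi$ is holomorphic, a contradiction. Thus $U$ is a tail, and so it is not idle.
\end{proof}

\subsection{Proof of Theorem~\ref{Th:bound}}
Keep the above notation. Let $Q$ be the set of pairs $(v,q)$ such that $v\in S$ and $q$ is a critical point of $\varphi_v$ with value outside $T$.
Let $n_v$ be the number of points of $\varphi_v^{-1}(T)$. The total ramification of $\varphi_v$ is $2g_v-2+2r_v$, and the points over $T$ account for
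$|T|r_v-n_v$ of it. Therefore
$$ |Q|+(|T|-2)r\leq\sum_{v\in S}(2g_v-2+n_v). $$
Let $n^\circ$ be the number of free points of dicritical curves with value in $T$. All other points counted by the $n_v$ are feet of zones with value in $T$.
By (\ref{Eq:feet}),
\begin{equation}\label{Eq:RH}
|Q|+(|T|-2)r\leq\sum_{v\in S}(2g_v-2+\delta_v)+n^\circ-\sum_{\varphi(U)\notin T}\nu(U).
\end{equation}
Put $\epsilon(U)=0$ if $U$ has a critical foot, and $\epsilon(U)=1$ otherwise. By Lemma~\ref{L:special}(i),
\begin{equation}\label{Eq:N}
N_T\leq|Q|+\sum_{\varphi(U)\notin T}\epsilon(U).
\end{equation}
Write $e(S)=e'+e''$, where $e'$ counts the idle zones with value outside $T$. We always have $\nu(U)-\epsilon(U)\geq0$.
For an idle zone $\nu(U)-\epsilon(U)\geq1$, by Lemma~\ref{L:special}(iii). So (\ref{Eq:RH}) and (\ref{Eq:N}) give
$$ N_T+(|T|-2)r\leq\sum_{v\in S}(2g_v-2+\delta_v)+n^\circ-e'=w(S)+n^\circ+e'' . $$
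Each of the $n^\circ$ free points lies on the strict transform of a branch of $\bigcup_{t\in T}C_t$.
By Lemma~\ref{L:special}(ii), such a branch also meets $E_U$ for each of the $e''$ idle zones with value in $T$.
The strict transform of a branch meets the exceptional divisor at only one point. Hence these branches are distinct and none is contained in $B$.
Thus $n^\circ+e''\leq d_T$, and (\ref{Eq:main}) follows from Lemma~\ref{L:kappa}. The first assertion is the case $T=\{0,\infty\}$.
\ \rule{0.5em}{0.5em}

\begin{Remark}\label{R:analytic}
Call a tail $U$ with foot $(v,q)$ {\rm analytic} if some function holomorphic near $E_U$ vanishes on $E_U$ and its restriction to $E_v$ has a simple zero at $q$.
This property is not affected by blow-ups, and the tail found in the proof of Lemma~\ref{L:special}(iii) has it.
So Theorem~\ref{Th:bound} holds, with the same proof, if the tails which are not analytic are counted as idle in the definition of $\kappa$.
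\end{Remark}

\subsection{Proof of Proposition~\ref{Pr:tree}}
A nonempty set $S$ of nodes of a tree has $1+\sum_{v\in S}(\delta_v-1)$ zones. If $k(S)$ of them are tails or contain arrows, then
\begin{equation}\label{Eq:tree}
w(S)=\sum_{v\in S}(2g_v-1)-1+k(S).
\end{equation}
By minimality the curves of a bamboo have self-intersection at most $-2$. So a bamboo has reduced fundamental cycle, and it is a tail when its node is in $S$.
If a tail contains a node, then its node farthest from $S$ has positive genus or carries two bamboos.
Hence the tails of a cut are exactly the bamboos. A cut is nonempty, because a tree with a node has positive genus, a bamboo or two arrows.
For a cut, (\ref{Eq:tree}) becomes $w(S)=2\sum_v g_v+\ell+b-1-|S|$. It remains to show that $\kappa$ is attained on a cut.

Let $S$ be a set of nodes with $w(S)=\kappa$, of the largest possible size. There is a node $v$ such that at most one zone of $\{v\}$ contains nodes.
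Then $e(\{v\})\leq\min(1,\delta_v)$, which gives $w(\{v\})\geq0$. So $S\neq\emptyset$.

If a tail of $S$ contains a node, add to $S$ its node farthest from $S$. One tail is lost, but the new node has positive genus or brings two new tails.
By (\ref{Eq:tree}) the value of $w$ does not drop, contrary to the choice of $S$. So no tail contains a node.

Suppose that $S$ is not a cut. Then some zone contains a node which has positive genus, or carries a bamboo, or lies between two arrows of this zone.
Add this node to $S$. No tail is lost and the number of zones with arrows does not drop. In the last two cases $k(S)$ grows.
By (\ref{Eq:tree}) the value of $w$ does not drop, again a contradiction.
\ \rule{0.5em}{0.5em}

\subsection{Choice of the dicritical curves}
We turn to Theorem~\ref{Th:sharp}. If the minimal graph has no vertices, it follows from Example~\ref{Ex:plane}.
From now on we exclude this case.

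\begin{Lemma}\label{L:choice}
Some good resolution of $(X,B)$ has a nonempty set of vertices $S$ with $w(S)=\kappa$.
\end{Lemma}

\begin{proof}
Only the case $\kappa=0$ needs an argument. Let $Z_0$ be the fundamental cycle of the whole exceptional divisor of the minimal good resolution,
and let $m$ be its coefficient at some curve $E_u$. Blow up a free point of $E_u$, obtaining a curve $F_0$. Then blow up, $m$ times in succession, the point where $F_0$
meets the rest of the divisor. We get a chain $E_u,F_1,\dots,F_m,F_0$. Here $E_u^2$ has dropped by two, $F_i^2=-2$ for $0<i<m$, and $F_0^2=-m-1$.

Let $S$ consist of $F_m$. One zone is the tail $F_0$. To get $w(S)=0$ we must show that the other zone $U$ is not idle.
This is clear if $B\neq\emptyset$, so let $B=\emptyset$. Transfer the coefficients of $Z_0$ to the strict transforms and put
$Z'=Z_0+\sum_{0<i<m}(m-i)F_i$. This cycle has nonpositive intersection with all curves of $U$, and $Z'\cdot F_m=1$. Hence $Z_U\cdot F_m=1$.

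If $E_U$ could be blown down to a smooth point, it would contain a rational $(-1)$-curve meeting at most two other curves of $E_U$, once each.
This curve would differ from $E_u$ and the $F_i$, so it could be blown down on the minimal good resolution. This is impossible, and $U$ is a tail.
\end{proof}

Fix a resolution $Y$ and a set $S$ as in the lemma. If the minimal graph is a tree with a node, we take the minimal good resolution and a cut of size $\tau$.
If it is a tree without nodes, then $X$ is rational by (F2).

\subsection{Functions near the zones}
Let $U$ be a zone with vertices. If $U$ is idle, attach one \textit{auxiliary} arrow to one of its vertices. If $U$ is a tail, attach $-Z_U\cdot E_i$
auxiliary arrows to each of its vertices $i$. Auxiliary arrows stand for disjoint curvettes. They play no part in the definitions of zones and of $w$.
We write $E_j$ also for the curve of an arrow $j$.

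By (F1) there is a divisor $M_U=\sum m_jE_j$, where $j$ runs over the vertices and all arrows of $U$ and the $m_j$ are positive integers, such that
$$ M_U\cdot E_i=0\quad\mbox{for every vertex $i$ of $U$.} $$
For a tail we take $M_U$ to be the sum of $Z_U$ and the auxiliary curvettes. By (F1) there is also a cycle $Z=\sum z_iE_i$, with positive integer coefficients at all
vertices of $\Gamma$, such that $Z\cdot E_v<0$ for $v\in S$ and $Z\cdot E_i=0$ for the other vertices. Consider two conditions:
\begin{description}
\item[(A)] $M_U$ is principal near $E_U$, for every zone $U$ with vertices;
\item[(B)] $Z$ is principal near $E_U$, for every zone $U$.
\end{description}
If $X$ is rational, both hold by (F2).

\begin{Lemma}\label{L:plumb}
Some pair $(X',B')$ has a good resolution with the same graph as $Y$ on which {\rm(A)} holds. If the graph is a tree and $S$ is a cut,
one can obtain {\rm(B)} at the same time.
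\end{Lemma}

\begin{proof}
For each vertex $i$ take a compact curve $E_i$ of genus $g_i$, with one marked point for each edge at $i$, including the edges to auxiliary arrows.
Take a line bundle $N_i$ on $E_i$ whose degree is the prescribed self-intersection. Arrows are realized by the fibres over their marked points.

Suppose that $i$ lies in a zone $U$. Let $D_i$ be the sum of $m_jq$ over the marked points $q$ whose edge leads to a vertex or an arrow $j$ of $U$.
Since $M_U\cdot E_i=0$, we have $\deg D_i=-m_i\deg N_i$. The Jacobian of $E_i$ is a divisible group, so we can choose $N_i$ with $N_i^{-m_i}\cong\cO(D_i)$.
The section with divisor $D_i$ is a function $h_i$ on the total space of $N_i$. Its divisor is $m_iE_i$ plus the fibres over $D_i$.
At each of these points $q$ choose a fibre coordinate $x$ and a base coordinate $y$ in which $h_i=x^{m_i}y^{m_j}$.
At all other marked points choose such coordinates arbitrarily.

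Now glue small neighbourhoods of the zero sections: for every edge between two vertices, identify the two coordinate polydiscs by $(x,y)\mapsto(y,x)$.
We get a smooth surface containing a configuration with the required graph, and (F1) contracts it to $(X',B')$.
The functions $h_i$ of a zone agree on the overlaps, which proves (A).

Let the graph be a tree and let $S$ be a cut. Condition (B) is trivial if $E_U$ is a point, and it follows from (F2) if $U$ is a bamboo.
Any other zone $U$ has only rational curves, no vertex with $\delta_i=1$, and exactly one arrow, true or auxiliary.
Let $i$ be a vertex of $U$. As $E_i$ is rational and $Z\cdot E_i=0$, there is a second function $h_i'$ on $N_i$, homogeneous on the fibres.
Its divisor is $z_iE_i$ plus $z_j$ times the fibre leading to $j$, for all adjacent vertices $j$.

Take an edge $ij$ between two vertices of $U$. It divides $U$ into two parts. Let $K$ be the set of vertices of the part without the arrow, and say $j\in K$. Then
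\begin{align*}
0&=\sum_{k\in K}\bigl(m_k\,Z\cdot E_k-z_k\,M_U\cdot E_k\bigr)\\
 &=m_jz_i-m_iz_j+\sum_{k\in K,\ v\in S}m_kz_v\,E_k\cdot E_v .
\end{align*}
A vertex of $K$ farthest from $i$ is adjacent to $S$, so the last sum is positive. Hence $m_iz_j-m_jz_i\neq0$.

Near the marked point of this edge we have $h_i=x^{m_i}y^{m_j}e^{\alpha(y)}$ and $h_i'=x^{z_i}y^{z_j}e^{\beta(y)}$.
Solve the system $m_ia+m_jb=\alpha$, $z_ia+z_jb=\beta$ and replace $x,y$ by $xe^{a(y)},ye^{b(y)}$. Both functions become monomials.
Do the same on $N_j$. If we glue in these coordinates, then the $h_i'$ also agree on the overlaps, which proves (B).
\end{proof}

\subsection{Proof of Theorem~\ref{Th:sharp}}
If $X$ is not rational, replace $(X,B)$ by the pair of Lemma~\ref{L:plumb}. Now (A) holds, and (B) holds if the graph is a tree.
Contract each $E_U$ to a point $p_U$. We get a normal surface $\bar X\to X$ whose exceptional curve $C$ is the union of the images of the $E_v$, $v\in S$.
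If $U$ is a tail, the function with divisor $M_U$ restricts to a local parameter on the only branch of $C$ at $p_U$. So $C$ is smooth at this point, which we call a \textit{tail point}.

Let $A$ be a line bundle on $\bar X$ of positive degree on each component of $C$, and let $a$ be its total degree on $C$.
If (B) holds, then $Z$ is the pull-back of an effective Cartier divisor $\bar Z$ supported on $C$, and we take $A=\cO(-\bar Z)$.
Otherwise we take the bundle of a sum of curvettes.

Let $H$ be the sum of the following divisors on $\bar X$:
\begin{itemize}
\item the image of $M_U$, for each zone with vertices which is not a tail;
\item the branch of $B$, for each zone without vertices which has an arrow;
\item a smooth germ through $p_U$ not contained in $C$, for each idle zone without vertices;
\item $c$ times one curvette of a curve $E_v$, $v\in S$, where $1\leq c\leq2a$.
\end{itemize}
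By (A) it is a Cartier divisor. It contains no component of $C$, and its degree on $C$ is $c_0+c$, with $c_0$ independent of $c$.
Let $\eta$ be the section of $\cO(H)$ with divisor $H$. Take $n\geq5$ so large that (F3) applies to $A^n$ and to $A^n(-H)$ for all these $c$.

Choose a section $s_\infty$ of $A^n$ on $C$ with simple zeros, none of them on $H$ or at a point $p_U$.
Let $C'$ be the smooth curve obtained from $C$ by removing $H$ and these zeros. For a section $s$ of $A^n(-H)$ on $C$ put $\psi=\eta s/s_\infty$.

\medskip
\textbf{Claim~1.}
A general $s$ has only simple zeros, and they lie in $C'$ away from the tail points. The critical points of $\psi$ in $C'$ are nondegenerate and are not tail points.
The values of $\psi$ at these critical points and at the tail points are nonzero and pairwise distinct.

\smallskip
\textit{Proof.}
The function $\psi$ depends linearly on $s$, and by (F3) the conditions in each of the following groups are independent.
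At a moving point of $C'$, each of the events ``$\psi=\psi'=0$'' and ``$\psi'=\psi''=0$'' imposes two conditions.
So does the event that a moving point is critical and has the same value as a tail point different from it.
That two distinct moving points are critical with equal values imposes three conditions.
In each case there are more conditions than parameters. The remaining events are
$\psi(p)=0$, $\psi'(p)=0$ or $\psi(p)=\psi(p')$ for tail points $p\neq p'$, and the vanishing of $s$ at a point of $C\setminus C'$.
They define finitely many hyperplanes. This proves the Claim.

\medskip
Extend $s$ and $s_\infty$ to a neighbourhood of $C$ and put $\varphi=\eta s/s_\infty$. The numerator and the denominator have no common zero on $C$,
and $\varphi$ is not constant on any component of $C$. So $\varphi$ defines a pencil on $X$, it is a holomorphic map on $Y$, and its dicritical set is $S$.
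If $A=\cO(-\bar Z)$, then $\eta s$ and $s_\infty$ are holomorphic functions $f,g$ on $X$ whose only common zero is $o$.

The curve $C_0\cup C_\infty$ consists of $B$, one branch for each idle zone, and one branch through each of the
$$ n^\circ=1+(na-c_0-c)+na $$
zeros and poles at free points of the curves $E_v$, $v\in S$. Thus $d=n^\circ+e(S)$. As $n$ and $c$ vary, $d$ takes all sufficiently large values.

The zones with value in $\bC^*$ are exactly the tails, and the critical points with value in $\bC^*$ are nondegenerate.
So the count leading to (\ref{Eq:RH}), with $T=\{0,\infty\}$, is exact. Hence the number of values listed in Claim~1 is
$$ \sum_{v\in S}(2g_v-2+\delta_v)+n^\circ=w(S)+e(S)+n^\circ=\kappa+d . $$

\textbf{Claim~2.}
Each of these values $t$ is special.

\smallskip
\textit{Proof.}
Let $Y_0$ be the smallest good resolution of $(X,\emptyset)$ containing all $E_v$, $v\in S$. It is obtained from the minimal one by blowing up the centres of the missing curves
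until they appear. The map $Y\to Y_0$ is an isomorphism near the free points of these curves.

We have $r_v\geq5$. So both $C_t$ and a generic member cross each $E_v$, $v\in S$, transversally at three or more free points.
A curve carrying three arrows is never blown down on the way to a minimal good resolution. Hence the minimal good resolutions of both members dominate $Y_0$.
For the generic member it is $Y_0$ itself. Its graph has $r$ arrows, all of multiplicity one, and no vertex carries exactly one arrow.

Suppose that $C_t$ is equisingular to the generic member. Comparing the numbers of vertices, we see that $Y_0$ is also the minimal good resolution of $C_t$.
Moreover $C_t$ is reduced and has $r$ branches.

If $t$ is a critical value, the strict transform of $C_t$ has intersection number two with some $E_v$ at a free point. This contradicts normal crossings.
If $t=\varphi(U)$ for a tail $U$, then $r-1$ branches cross the curves $E_v$, $v\in S$, at free points. The last branch meets the image of $E_U$ in $Y_0$.
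This image is a curve, because a tail cannot be blown down to a smooth point. So some vertex carries exactly one arrow, a contradiction.

\medskip
The pencil therefore has at least $d+\kappa$ special values in $\bC^*$, and by Theorem~\ref{Th:bound} it has no more.
\ \rule{0.5em}{0.5em}

\medskip
The best constant for an individual singularity depends on its analytic structure.

\begin{Example}\label{Ex:analytic}
Blow up ten smooth points of a nodal plane cubic. Its strict transform $N$ has $N^2=-1$. The bundle $\cO_N(-N)$ has degree one on an irreducible curve of arithmetic genus one,
so all its sections vanish at one smooth point $q$. Glue to a neighbourhood of $N$ a rational curve $E_v$ with $E_v^2=-3$ crossing $N$ at $q$,
and two rational $(-2)$-curves crossing $E_v$. The configuration is negative definite. Let $X$ be its contraction, and let $B=\emptyset$.

The minimal good resolution is obtained by blowing up the double point of $N$. This gives the strict transform $E_u$ and a new curve $F$. The nodes are $u$ and $v$,
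and $w(\{u\})\leq0$, $w(\{u,v\})=0$. The zone $E_u\cup F$ of $\{v\}$ has fundamental cycle $E_u+2F$ and is a tail. So $\kappa=w(\{v\})=1$.

A function vanishing on $N$ induces a section of $\cO_N(-N)$, so it vanishes at $q$ to order at least two. Hence this tail is not analytic.
By Remark~\ref{R:analytic} every pencil on $X$ has at most $d$ special values in $\bC^*$. By Theorem~\ref{Th:sharp} the number $d+1$ occurs on another singularity with the same graph.
\end{Example}

\section{Relation with known results}
L\^e and Weber \cite{LW} described the special values of a plane pencil in terms of its resolution. Delgado and Maugendre \cite{DM} extended this description to
pencils $f-tg=0$ on normal surfaces, and our zones are adapted from their special zones. The bifurcation formula of \cite[Theorem~4.6]{FFMR} computes the sum of the jumps
of the Milnor number in a plane pencil. When all members are reduced, it gives a bound of a different kind, in terms of Milnor numbers.

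The earlier bounds by numbers of branches that we know of concern Ephraim's pencils and curves at infinity. Jelonek and Tib\u ar \cite{JT} reproved and refined the estimate of \cite{Gw} for critical
values at infinity, and Assi \cite{As} gave a version for meromorphic curves. Artal Bartolo, Luengo and Melle-Hern\'andez \cite{ALM} refined the local bound for Ephraim's pencils in terms of
their dicritical divisors. The idea of counting critical points on each dicritical curve, with one more value for a bamboo, is present in \cite{Gw}, \cite{JT} and \cite{ALM}.
In their setting every $\varphi_v$ is a polynomial, and dicritical curves are joined only through the fibre over $\infty$. Both properties fail for general pencils.
We replace them by the count of idle zones and by Lemma~\ref{L:kappa}. The paper \cite{ALM} also covers positive characteristic under a separability assumption, whereas we treat only the complex case.

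The realization of a single function with prescribed divisor, as in condition (A), is known from Winters \cite{Wi} and Neumann and Pichon \cite{NP}.
The inequality $m_iz_j\neq m_jz_i$ used for condition (B) is a form of the monotonicity of Hironaka quotients (compare \cite[Section~3.1]{DM}).

\end{document}
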